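# A one-page counterexample to the singular Weinstein conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana-McNally, Miranda, Oms and Peralta-Salas proved that $(S^3,S^2)$ carries a $b$-contact form with no singular periodic orbit and no periodic orbit off the critical set. We give an explicit such form, obtained by adding one monomial to the $b$-Hopf form. A single cubic Lyapunov function excludes both kinds of orbit, and the proof uses only the definitions.

## 1. Introduction

Let $Z=\{x=0\}$ be a regular level set in a manifold $M$ of dimension $2n+1$. The vector fields tangent to $Z$ are the sections of a vector bundle ${}^bTM$. In local coordinates $(x,y_1,\dots,y_{2n})$, the dual bundle has the frame $dx/x,dy_1,\dots,dy_{2n}$.

A section $\alpha$ of the dual bundle is a *$b$-contact form* if $\alpha\wedge(d\alpha)^n$ vanishes nowhere as a form on ${}^bTM$. Its *Reeb field* is the section $R$ of ${}^bTM$ with $\alpha(R)=1$ and $\iota_Rd\alpha=0$. As an ordinary vector field, $R$ may have zeros on the *critical set* $Z$. A *singular periodic orbit* is an orbit $\gamma:\mathbb R\to M\setminus Z$ of $R$ such that both limits $\lim_{t\to\pm\infty}\gamma(t)$ exist and lie in $Z$.

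### Previous results

Miranda and Oms [3] studied the restriction to the unit sphere $S^3\subset\mathbb R^4$ of (a constant multiple of)
$$\lambda_0=dy-2y\,\frac{dx}{x}+u\,dv-v\,du ,$$
the *$b$-Hopf form*. Its Reeb field has no periodic orbit off $Z$, but it has two singular periodic orbits. Their *singular Weinstein conjecture* asserted that every compact $b$-contact manifold has a periodic orbit off $Z$ or a singular periodic orbit. In dimension three, orbits converging to a point of $Z$ in one time direction do exist generically [2, 4].

Fontana-McNally, Miranda, Oms and Peralta-Salas disproved the conjecture. Their main theorem [1, Theorem A] states that some $b$-contact form on $(S^3,S^2)$ has neither kind of orbit; see also the lecture notes [5, §3.6].

Their proof is the only one I know of. It describes all orbits of the $b$-Hopf flow and chooses a Darboux chart around a point of each singular periodic orbit. In these charts it interpolates with a second contact form by means of cut-off functions. It then integrates the perturbed Reeb field to first order to show that the two orbits break. Finally, it argues that no new periodic or singular periodic orbits appear.

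### What is new

We prove the same theorem with an explicit form.

**Theorem 1.** *Let $S^3=\{x^2+y^2+u^2+v^2=1\}$ and $Z=S^3\cap\{x=0\}\cong S^2$. The restriction $\alpha$ to $S^3$ of*
$$\lambda=dy-2y\,\frac{dx}{x}+u\,dv-v\,du-y\,dv$$
*is a $b$-contact form. Its Reeb field has no singular periodic orbit and no periodic orbit in $S^3\setminus Z$.*

The idea of deforming the $b$-Hopf form is from [1]. The new ingredients are the global deformation $-y\,dv$ and the polynomial
$$L=7(y-y^3)+4x^2(u-2y).$$
This function increases strictly along every orbit off $Z$, yet it vanishes at both zeros of the Reeb field. No charts, cut-offs or small parameters are needed, and no orbit has to be integrated, even approximately.

Section 2 is the complete proof of Theorem 1. The rest of the note is supplementary. Section 3 shows that the same computation works in every odd dimension $\ge3$, and that it strengthens the Hamiltonian version [1, Theorem C]. The appendix recovers the remaining theorem stated in the introduction of [1].

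## 2. Proof of Theorem 1

Put $H=x^2+y^2+u^2+v^2$ and
$$Y=-(2y+u)\,x\partial_x+2x^2\,\partial_y+(x^2-2v)\,\partial_u+2u\,\partial_v .$$

**Step 1: $\alpha$ is $b$-contact, and its Reeb field is a positive multiple of $Y$.** The form
$$\omega=d\lambda=2\,\frac{dx}{x}\wedge dy+(2\,du-dy)\wedge dv$$
is nondegenerate on ${}^bT\mathbb R^4$. We compute
$$\iota_Y\omega=-2(2y+u)\,dy-4x\,dx-4v\,dv-2u\,(2\,du-dy)=-2\,dH,$$
$$\lambda(Y)=2x^2+2y(2y+u)+2u^2-v(x^2-2v)-2yu=2H+2y^2-vx^2 .$$
By the first identity, $Y$ is tangent to $S^3$ and $\iota_Yd\alpha=0$. By the second, $\alpha(Y)\ge1$ on $S^3$.

Contracting the trivial identity $\lambda\wedge\omega^2=0$ with $Y$ gives
$$4\,dH\wedge\lambda\wedge\omega=\lambda(Y)\,\omega^2,$$
which is nonzero along $S^3$. Since $S^3$ is transverse to $\{x=0\}$, the bundle ${}^bTS^3$ is the kernel of $dH$ in ${}^bT\mathbb R^4|_{S^3}$. Hence $\alpha\wedge d\alpha$ vanishes nowhere, and $R=Y/\alpha(Y)$.

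**Step 2: $L$ increases strictly along every orbit in $S^3\setminus Z$.** We have
$$Y(y)=2x^2,\qquad Y(x^2)=-2x^2(2y+u),\qquad Y(u-2y)=-3x^2-2v.$$
Therefore
$$
\begin{aligned}
Y(L)&=14x^2(1-3y^2)+8x^2(4y^2-u^2)-4x^2(3x^2+2v)\\
&=2x^2\,\big[\,7-6x^2-5y^2-4u^2-4v\,\big].
\end{aligned}
$$
Substituting $x^2=1-y^2-u^2-v^2$ in the bracket gives, on $S^3$,
$$Y(L)=2x^2\,\big[\,(1-2v)^2+2v^2+y^2+2u^2\,\big].$$
This is positive whenever $x\neq0$.

**Step 3: conclusion.** By Step 2 there is no periodic orbit in $S^3\setminus Z$.

Suppose that $\gamma$ is a singular periodic orbit. Its two limits are fixed points of the flow, so they are zeros of $Y$ on $Z$. On $Z$ we have $Y=-2v\,\partial_u+2u\,\partial_v$, whose only zeros are $(0,\pm1,0,0)$. At both of these points $L=0$. Thus the strictly increasing function $L\circ\gamma$ tends to $0$ both as $t\to-\infty$ and as $t\to+\infty$, which is impossible. ∎

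**Remarks.** (i) On $Z$ the flow of $Y$ is a rotation. So there are no homoclinic or heteroclinic orbits inside $Z$ either.

(ii) Here is where the formulas come from. Each hemisphere projects to the unit ball in $(y,u,v)$-space. There $Y$ is a rotation about the $y$-axis plus $x^2$ times the constant drift $(2,1,0)$. For the $b$-Hopf form the drift is parallel to the axis, so the axis is an orbit joining the poles. The term $-y\,dv$ tilts the drift. In $L$, the cubic $y-y^3$ is chosen to vanish at the poles, and the factor $u-2y$ is chosen so that its product with $2y+u$ has no mixed term.

## 3. The same computation with parameters

Let $n\ge1$. On $\mathbb R^{2n+2}$ use the coordinates $x,y,u,v$ and $z_j=p_j+iq_j$ for $1\le j\le n-1$. Put $H=x^2+y^2+u^2+v^2+|z|^2$ and
$$\lambda_\varepsilon=dy-2y\,\frac{dx}{x}+u\,dv-v\,du-\varepsilon y\,dv+\sum_j(p_j\,dq_j-q_j\,dp_j).$$

**Theorem 2.** *For every $n\ge1$ and $0<\varepsilon\le1$, the form $\lambda_\varepsilon$ restricts to a $b$-contact form on $(S^{2n+1},S^{2n})$ with no singular periodic orbit and no periodic orbit off the critical set.*

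So there are real-analytic counterexamples in every odd dimension $\ge3$, arbitrarily close to the $b$-Hopf form.

*Proof.* Let
$$Y_\varepsilon=-(2y+\varepsilon u)\,x\partial_x+2x^2\partial_y+(\varepsilon x^2-2v)\,\partial_u+2u\,\partial_v+2\sum_j(p_j\partial_{q_j}-q_j\partial_{p_j}).$$
As before, $d\lambda_\varepsilon$ is nondegenerate, $\iota_{Y_\varepsilon}d\lambda_\varepsilon=-2\,dH$ and $\lambda_\varepsilon(Y_\varepsilon)=2H+2y^2-\varepsilon vx^2$. Step 1 applies, starting from $\lambda_\varepsilon\wedge(d\lambda_\varepsilon)^{n+1}=0$.

We carry out Step 2 on an arbitrary level $\{H=c\}$, with
$$L_{\varepsilon,c}=(8-\varepsilon^2)(cy-y^3)+4x^2(\varepsilon u-2y).$$
On this level,
$$
\begin{aligned}
Y_\varepsilon(L_{\varepsilon,c})
&=2x^2\big[(8-\varepsilon^2)c-(8-2\varepsilon^2)x^2-(8-3\varepsilon^2)y^2-4\varepsilon^2u^2-4\varepsilon v\big]\\
&=2x^2\big[\varepsilon^2c-4\varepsilon v+(8-2\varepsilon^2)(v^2+|z|^2)+\varepsilon^2y^2+(8-6\varepsilon^2)u^2\big]\\
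&\ge 2x^2\big[\varepsilon^2c-4\varepsilon v+6v^2\big]\;\ge\;2\varepsilon^2\big(c-\tfrac23\big)x^2 .
\end{aligned}
$$
The zeros of $Y_\varepsilon$ on the level are $(0,\pm\sqrt c,0,\dots,0)$, and $L_{\varepsilon,c}$ vanishes at both. So Step 3 applies for every $c>2/3$, in particular for $c=1$. ∎

Theorem C of [1] provides a smooth Hamiltonian on the standard $b$-symplectic $\mathbb R^4$ whose levels in a small interval around $1$ are counterexamples. In fact a quadratic Hamiltonian works on a half-line of levels.

**Corollary 3.** *On $\mathbb R^4$ with $\omega_0=\frac{dx_1}{x_1}\wedge dy_1+dx_2\wedge dy_2$, let*
$$H=x_1^2+y_1^2+\big(x_2+\tfrac12y_1\big)^2+y_2^2 .$$
*For every $c>2/3$, the primitive $\mu=\frac12\big(dy_1-2y_1\frac{dx_1}{x_1}+x_2\,dy_2-y_2\,dx_2\big)$ of $\omega_0$ restricts to a $b$-contact form on the ellipsoid $\{H=c\}$. Its Reeb flow is a reparametrization of the Hamiltonian flow. It has no singular periodic orbit and no periodic orbit off $\{x_1=0\}$.*

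*Proof.* Set $(x,y,u,v)=(x_1,\,y_1,\,x_2+\frac12y_1,\,y_2)$. Then $H$ is the function of Section 2, $2\mu=\lambda+\frac12d(yv)$ and $2\omega_0=\omega$. Hence $\iota_Y\omega_0=-dH$, and
$$2\mu(Y)=2H+2y^2+yu\ge\tfrac32H.$$
So Step 1 applies to $\mu$ on $\{H=c\}$. The claim about orbits was proved above, with $n=\varepsilon=1$. ∎

## Appendix. Prescribing the number of singular periodic orbits

Nothing above depends on this appendix. It reproves [1, Theorem B], using one standard result.

*Contact connected sum* [6, 7]. Given two 3-manifolds with contact forms, and a closed ball in each, their connected sum can be formed inside these balls so that it carries a contact form equal to the given ones outside the balls.

**Theorem 4** ([1]). *Let $(M,\xi)$ be a coorientable contact 3-manifold and let $0\le k\le N$. There is a $b$-contact form on $M$ with exactly $k$ singular periodic orbits whose critical set consists of $N$ spheres. It defines $\xi$ outside a neighbourhood of balls bounded by these spheres. For each sphere, infinitely many orbits off the critical set have limit sets that lie in that sphere and are not points.*

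*Proof.* Let $n=1$ and $\rho=\sqrt{u^2+v^2}$. Fix a closed ball $B\subset S^3\setminus Z$ on which $\rho>0.9$. For $j=0,1$ we find a $b$-contact form $\beta_j$ on $(S^3,Z)$ with exactly $j$ singular periodic orbits, such that:

- **(a)** no orbit converging to a point of $Z$, in either time direction, meets $B$;
- **(b)** infinitely many orbits contained in $S^3\setminus(Z\cup B)$ have limit sets that lie in $Z$ and are not points.

This suffices. Take the connected sum of $M$ with $k$ copies of $(S^3,\beta_1)$ and $N-k$ copies of $(S^3,\beta_0)$, using $B$ in each copy and $N$ disjoint balls in $M$. The result is diffeomorphic to $M$, by the identity outside those balls. By (a), the orbits converging to points of the critical set are exactly those of the summands. The orbits in (b) also survive.

*The form $\beta_0$.* Restrict $\lambda_{1/4}$ to $S^3$. Along $Y_{1/4}$ we have $|\dot\rho|\le x^2/4=\dot y/8$ wherever $\rho>0$. So $\rho$ varies by at most $1/4$ on each orbit. Since $\rho=0$ at the zeros, (a) follows. The orbits through $\{\rho=1/2\}\setminus Z$ stay in $\{1/4\le\rho\le3/4\}$. The monotone function $y$ is constant on each of their limit sets, so $x=0$ there. This gives (b).

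*The form $\beta_1$.* Here, as in [1], we break one orbit of the $b$-Hopf flow by a compactly supported perturbation. Let $g=\delta\chi(x)$, where $\delta>0$ and $\chi$ is smooth, zero for $x\le1/2$ and positive for $x>1/2$. Let $\beta_1$ be the restriction of $\lambda_0-2g\,dv$.

With $\zeta=u-g+iv$, define a vector field $W$ by
$$\dot x=-xy,\qquad \dot y=x^2+xu\,g'(x),\qquad \dot\zeta=i\zeta+ig .$$
Then $\iota_Wd(\lambda_0-2g\,dv)=-dH$, and $\beta_1(W)\to1+y^2$ uniformly as $\delta\to0$. By Step 1, for small $\delta$ the form $\beta_1$ is $b$-contact and its Reeb field is a positive multiple of $W$.

While $x\le1/2$, the quantity $\rho=|\zeta|$ is conserved and $\dot y=x^2$. In particular, the levels of $\rho$ above $\sqrt3/2$ are invariant. This gives (a), and the level $\rho=0.88$ gives (b).

A singular periodic orbit must have $\rho=0$ for $t\ll0$. After a time shift it therefore agrees with one of
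$$\gamma_\pm(t)=(\pm\operatorname{sech}t,\ \tanh t,\ 0,\ 0)$$
for $t\le-3/2$; note that $\operatorname{sech}(3/2)<1/2$. The curve $\gamma_-$ is a singular periodic orbit.

For small $\delta$, the orbit that starts along $\gamma_+$ stays close to $\gamma_+$ for $|t|\le3/2$. So it has $g>0$ at $t=0$, and it has $0<x<1/2$ and $y>0$ at $t=3/2$. The last two conditions persist, because they imply $\dot x<0<\dot y$. Hence for all $t\ge3/2$,
$$\rho(t)=|\zeta(3/2)|=\Big|\int_{-3/2}^{3/2}e^{-is}g(x(s))\,ds\Big|\ge\int_{-3/2}^{3/2}g(x(s))\cos s\,ds>0 .$$
This orbit does not converge to a zero, so $\gamma_-$ is the only singular periodic orbit. ∎
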